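\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Global minimizers in the Skyrme model beyond the critical radius]{Global minimizers in the Skyrme model on the 3-sphere beyond the critical radius}
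\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the minimizers of the $\SU(N)$ Skyrme energy among smooth maps of degree one on a round 3-sphere, for all radii up to, and in an interval beyond, the radius at which the homogeneous solution loses stability. Past this radius the minimizer is, modulo symmetries, a unique non-homogeneous $\SU(2)$-valued hedgehog. In the Faddeev--Skyrme model we construct the corresponding axially symmetric solitons and prove their minimality in an $L^2$-neighbourhood of the Hopf map.
\end{abstract}

\maketitle

\section{Introduction}

In Skyrme's theory \cite{Skyrme}, and in its extension to $N\geq2$ flavours \cite{Witten}, a baryon is a topologically non-trivial map from space into $\SU(N)$. Following Manton and Ruback \cite{MR}, we take space to be a round 3-sphere of radius $\rho$. Rescaled to the unit sphere and divided by $\rho$, the static energy is
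\begin{equation}\label{eq:skyrme}
\mathcal S_\rho(u):=\int_{\S^3}|du|^2+\frac1{4\rho^2}\int_{\S^3}|du^\dagger\wedge du|^2\,,\qquad u\colon\S^3\to\SU(N)\,,
\end{equation}
where matrices carry the norm $|A|^2:=\frac12\tr A^\dagger A$. We identify $\S^3$ with $\SU(2)$ and write $\iota\colon\S^3\to\SU(N)$ for the inclusion as the upper left block. This map has constant energy density, is a critical point for every $\rho$, and generates $\pi_3(\SU(N))\cong\mathbb Z$. The maps homotopic to it are said to have \emph{degree one}.

One would like to know the ground state of a single baryon, that is, the minimizer in degree one. For $N=2$ the map $\iota$ is stable when $\rho\le\sqrt2$ and unstable when $\rho>\sqrt2$, see \cite{Loss,Manton,MR}. The picture proposed in \cite{MR} is that of a phase transition. Up to $\rho=\sqrt2$ the minimizer should be $\iota$, and on larger spheres it should localize around a point, in the form of a \emph{hedgehog}
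\begin{equation}\label{eq:hedgehog}
\cos r+\omega\sin r\ \longmapsto\ \iota\big(\cos f(r)+\omega\sin f(r)\big)\,,\qquad r\in[0,\pi]\,,\quad \omega\in\su(2)\,,\ |\omega|=1\,.
\end{equation}
Such solutions have been studied numerically and by perturbation series \cite{Bratek,JMW,MR}. For $N\ge3$ it is customary to assume in addition that the ground state takes values in a copy of $\SU(2)$. As regards minimality, the best published result we know of is that of Rivi\`ere \cite{Riviere}, who showed for $N=2$ that $\iota$ is the unique minimizer when $\rho\le\sqrt{3/2}$; see also the discussion in \cite{GLZ}. In particular, no minimizer has been identified in the phase with broken symmetry.

Our main result establishes the above picture through the transition, for every $N$.

\begin{theorem}\label{thm:main}
Let $N\ge2$. There are $\rho_1>\sqrt2$ and real-analytic maps $u_\rho\colon\S^3\to\SU(N)$ of degree one, $0<\rho<\rho_1$, such that every $u\in C^\infty(\S^3;\SU(N))$ of degree one satisfies
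\[
\mathcal S_\rho(u)\ge\mathcal S_\rho(u_\rho)\,,
\]
with equality if and only if $u=A\,(u_\rho\circ R)\,B$ for some $A,B\in\SU(N)$ and $R\in\SO(4)$.

For $\rho\le\sqrt2$ we have $u_\rho=\iota$. For $\sqrt2<\rho<\rho_1$ the map $u_\rho$ is a hedgehog \eqref{eq:hedgehog} and, with $\delta:=1-2/\rho^2$,
\[
f(r)=r+\sqrt{\frac{30\,\delta}{11}}\,\sin r+O(\delta)\,,\qquad
\mathcal S_\rho(u_\rho)=\mathcal S_\rho(\iota)-\frac{45\pi^2}{22}\,\delta^2+O(\delta^3)\,.
\]
\end{theorem}

Thus the transition is of second order: the least energy is of class $C^1$, but not $C^2$, at $\rho=\sqrt2$. The proof also gives a stability estimate which is uniform across the transition, see Proposition \ref{prop:local}.

Restricting to maps into $\S^2\subset\SU(2)$ gives the Faddeev--Skyrme model \cite{Faddeev}. In the normalization of \cite{GLZ}, its energy is
\begin{equation}\label{eq:faddeev}
\mathcal{FS}_\rho(u):=\int_{\S^3}|du|^2+\frac1{\rho^2}\int_{\S^3}|u^*\omega_{\S^2}|^2\,,\qquad u\colon\S^3\to\S^2\,.
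\end{equation}
The degree is replaced by the Hopf invariant, and $\iota$ by the Hopf map
\[
h(z_1,z_2):=(2z_1\bar z_2,|z_1|^2-|z_2|^2)\,.
\]
Guerra, Lamy and Zemas \cite{GLZ} proved that $h$ is the unique minimizer in its class for $\rho\le1$, and Wang and Zhang \cite{WZ} extended this to $\rho\le\sqrt2$. Ward \cite{Ward} found that $h$ is unstable on spheres of radius $R>\sqrt2$ and predicted that the soliton then localizes; for stability below this radius see \cite{Isobe,SS}. Ward's quartic term is $\frac12|u^*\omega_{\S^2}|^2$, so that $\rho=\sqrt2R$. The threshold for \eqref{eq:faddeev} is therefore $\rho=2$, and not $\rho=\sqrt2$ as quoted in \cite{GLZ}; this can also be read off from \eqref{eq:conformal_energy} and Lemma \ref{lem:hessian}.

\begin{theorem}\label{thm:faddeev}
There are $\eps>0$, $\rho_2>2$ and real-analytic submersions $h_\rho\colon\S^3\to\S^2$ homotopic to $h$, $2\le\rho<\rho_2$, with the following properties.
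\begin{itemize}
\item[\rm(i)] Every $u\in W^{1,2}(\S^3;\S^2)$ with $\|u-h\|_{L^2}<\eps$ satisfies $\mathcal{FS}_\rho(u)\ge\mathcal{FS}_\rho(h_\rho)$, with equality if and only if $u=O\circ h_\rho\circ R$ for some $O\in\SO(3)$ and $R\in\SO(4)$.
\item[\rm(ii)] The map $h_\rho$ is axially symmetric: $h_\rho(z_1,e^{it}z_2)$ is obtained by rotating $h_\rho(z_1,z_2)$ through the angle $-t$ about the third axis. We have $h_2=h$ and, with $\delta:=1-4/\rho^2$,
\[
\mathcal{FS}_\rho(h_\rho)=\mathcal{FS}_\rho(h)-\frac{72\pi^2}{13}\,\delta^2+O(\delta^3)\,.
\]
\item[\rm(iii)] If $h$ is, modulo rotations, the only minimizer of $\mathcal{FS}_2$ among finite energy maps of Hopf invariant one, then the same is true of $h_\rho$ for $\mathcal{FS}_\rho$.
\end{itemize}
\end{theorem}

These results have limits. We do not prove the hypothesis of Theorem \ref{thm:faddeev}(iii), so for the Faddeev--Skyrme model the unconditional statement is local. The radii $\rho_1,\rho_2$ are not explicit, and nothing is claimed for large spheres or for $\R^3$. Finally, Theorem \ref{thm:main} concerns smooth competitors, whereas our local estimates hold for all maps of finite energy.

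The relaxation to differential forms used in \cite{GLZ,Riviere} is tight only for (horizontally) conformal maps, and past the threshold the minimizers are not of this kind, cf.\ Remark \ref{rem:relax}. We argue instead in three steps.
\begin{itemize}
\item[(a)] At the critical radius, maps of degree one and almost minimal Skyrme energy are close to $\iota$. The degree produces a harmonic spinor, as in the scalar curvature theorems of Llarull \cite{Llarull} and Listing \cite{Listing} and their proof by spectral flow \cite{LSW}. The refined Kato inequality, used as in \cite{BD,Hijazi}, turns the spinor into a test function for a sharp Sobolev inequality, and the constants match exactly at $\rho=\sqrt2$.
\item[(b)] Near the homogeneous map we perform a Lyapunov--Schmidt reduction. The degenerate directions come from M\"obius transformations. Once these are moved into the coefficients of the energy, the quartic term of the reduced energy can be computed from the second variation alone.
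\item[(c)] The reduction takes place in H\"older spaces, while (a) gives closeness only in Sobolev norms. We bridge this gap with an exact expansion of the energy, which is quadratic in $du$ and in its $2\times2$ minors. Related ideas appear in \cite{GM,SiSp}, and the compactness argument follows \cite{BE}.
\end{itemize}

{\bf Plan of the paper:} Section \ref{sec:prelim} sets up a notation covering both models. Step (a) is carried out in Section \ref{sec:spinor}. In Section \ref{sec:hessian} we analyse the second variation at the threshold, and Section \ref{sec:reduced} contains steps (b) and (c). The two theorems are deduced in Section \ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

The norms $\|\cdot\|_p$ and the $L^2$-product $\langle\cdot,\cdot\rangle$ refer to the uniform probability measure on $\S^3$, and $\|\cdot\|:=\|\cdot\|_2$. Pointwise real inner products are written with a dot. We identify $z\in\S^3\subset\C^2=\R^4$ with the element of $\SU(2)$ whose first column is $z$, so that $e:=(1,0)$ is the identity. The space of spherical harmonics of degree $k$ is denoted by $\cH_k$.

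\subsection{A common setting for the two models}
We refer to the Skyrme model as case (S) and to the Faddeev--Skyrme model as case (F), and we use the following notation.
\[
\begin{array}{c|c|c|c|c|c|c}
 &\cN&u_*&M(u)&e_*&m_*&G\\ \hline
\mathrm{(S)}&\SU(N)&\iota&\frac12\,du^\dagger\wedge du&3&3&\SO(4)\times\SU(N)\times\SU(N)\\[2pt]
\mathrm{(F)}&\S^2&h&(du^i\wedge du^j)_{i<j}&8&16&\SO(4)\times\SO(3)
\end{array}
\]
In both cases $\cN$ is a compact analytic submanifold of a Euclidean space $\R^d$. The form $M(u)$ is defined for every $\R^d$-valued map, and its components are constant linear combinations of the forms $du^i\wedge du^j$. We have $|du_*|^2\equiv e_*$ and $|M(u_*)|^2\equiv m_*$, and in case (F) also $|M(u)|=|u^*\omega_{\S^2}|$. On the space
\[
\U:=\{u\in W^{1,2}(\S^3;\cN)\colon M(u)\in L^2\}
\]
the energies \eqref{eq:skyrme} and \eqref{eq:faddeev} equal $2\pi^2e_*\,\E_\kappa$, where
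\begin{equation}\label{eq:normalized}
\E_\kappa(u):=\frac{\|du\|^2}{e_*}+\kappa\,\frac{\|M(u)\|^2}{m_*}\,,\qquad\kappa:=\frac{m_*}{e_*\rho^2}\,,\qquad\delta:=1-2\kappa\,.
\end{equation}
This $\delta$ agrees with the one in each theorem, and $\E_\kappa(u_*)=1+\kappa$.

An element $g\in G$ acts by $g\cdot u=O\circ u\circ R^{-1}$, where $R\in\SO(4)$ and $O$ is a linear isometry of $\R^d$ preserving $\cN$; in case (S), $O$ is given by left and right multiplication. This action preserves $\E_\kappa$. The rotations $R$ occurring in the stabilizer of $u_*$ include all of $\SO(4)$ in case (S) and all of $\mathrm U(2)$ in case (F). In both cases they act transitively on $\S^3$.

\subsection{The curl operator and a sharp Sobolev inequality}\label{subsec:curl}
Let $(X_1,X_2,X_3)$ be a left-invariant orthonormal frame on $\S^3$, with dual coframe $(\theta^j)$. We write $\curl:=*d$ on 1-forms and orient $\S^3$ so that $\curl\theta^j=2\theta^j$. The space
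\[
\Big\{\sum\nolimits_jf_j\theta^j\colon f_j\in\cH_k\Big\}
\]
is the orthogonal sum of $d\cH_k$, of the eigenspace of $\curl$ with eigenvalue $k+2$ and, if $k\ge2$, of the eigenspace with eigenvalue $-k$; cf.\ \cite{IT}. In particular, the eigenvalue $2$ is the smallest positive one, and its eigenforms are the left-invariant forms.

For a smooth map $u\colon\S^3\to\SU(N)$ the form $L:=u^{-1}du$ satisfies
\begin{equation}\label{eq:MC}
|L|=|du|\,,\qquad dL=-L\wedge L=2M(u)\,,\qquad\langle L,\curl L\rangle=6\deg u\,.
\end{equation}
The last identity is the usual formula $\deg u=\frac1{24\pi^2}\int\tr(L\wedge L\wedge L)$.

We will use the following inequality of Bidaut-V\'eron and V\'eron \cite{BVV}, see also \cite{Beckner}:
\begin{equation}\label{eq:sobolev}
\|\phi\|_4^2\le\tfrac23\|d\phi\|^2+\|\phi\|^2\qquad\text{for all }\phi\in W^{1,2}(\S^3)\,,
\end{equation}
with equality only for constant functions.

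\subsection{M\"obius transformations}
For $a\in\R^4$ and $x\in\S^3$ set
\[
\mu_a(x):=\sqrt{1+|a|^2}-a\cdot x\,,\qquad
\gamma_a(x):=\frac1{\mu_a(x)}\Big(x-a+\frac{(a\cdot x)\,a}{1+\sqrt{1+|a|^2}}\Big)\,.
\]
Then $\gamma_a$ is a conformal diffeomorphism of $\S^3$ which multiplies lengths by $\mu_a^{-1}$. It satisfies $\gamma_a^{-1}=\gamma_{-a}$, $R\gamma_aR^{-1}=\gamma_{Ra}$ for $R\in\SO(4)$, and
\begin{equation}\label{eq:gamma}
\gamma_{-a}(x)=x+a-(a\cdot x)x+O(|a|^2)\,.
\end{equation}
A change of variables gives
\begin{equation}\label{eq:weighted}
\E_\kappa(w\circ\gamma_{-a})=\E_{\kappa,a}(w):=\fint_{\S^3}\Big(\frac{|dw|^2}{e_*\,\mu_a}+\kappa\,\mu_a\frac{|M(w)|^2}{m_*}\Big)\,.
\end{equation}
The coordinate $e\cdot x$ is distributed on $[-1,1]$ with density $\frac2\pi\sqrt{1-t^2}$. Hence
\begin{equation}\label{eq:conformal_energy}
\begin{split}
\E_{\kappa,a}(u_*)&=\frac2{1+\sqrt{1+|a|^2}}+\kappa\sqrt{1+|a|^2}\\
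&=1+\kappa-\frac\delta4|a|^2+\frac{1-\kappa}8|a|^4+O(|a|^6)\,.
\end{split}
\end{equation}

\section{The Skyrme energy at the critical radius}\label{sec:spinor}

This section concerns case (S) only. Its goal is the following statement.

\begin{proposition}\label{prop:critical}
Every $u\in C^\infty(\S^3;\SU(N))$ of degree one satisfies $\E_{1/2}(u)\ge\frac32$. If $(u_n)$ is a sequence of such maps with $\E_{1/2}(u_n)\to\frac32$, then $\dist_{L^2}(u_n,G\cdot\iota)\to0$.
\end{proposition}

We begin with some linear algebra. Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices, let $\sigma_0$ be the identity of $\C^2$, and put $c_j:=i\sigma_j$.

\begin{lemma}\label{lem:algebra}
For $L_1,L_2,L_3\in\su(N)$, the Hermitian operator $W:=\sum_{j<k}c_jc_k\otimes[L_j,L_k]$ on $\C^2\otimes\C^N$ satisfies
\[
\|W\|_{\rm op}\le2\sum_j|L_j|^2\qquad\text{and}\qquad\|W\|_{\rm op}^2\le3\sum_{j<k}\big|[L_j,L_k]\big|^2\,.
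\]
\end{lemma}

\begin{proof}
We claim that for Hermitian $N\times N$ matrices $B_1,B_2,B_3$,
\begin{equation}\label{eq:pauli}
\Big\|\sum\nolimits_j\sigma_j\otimes B_j\Big\|_{\rm op}^2\le3\sum\nolimits_j|B_j|^2\,.
\end{equation}
Given a unit vector $\Psi$, write $\Psi\Psi^\dagger=\frac12\sum_{j=0}^3\sigma_j\otimes\varrho_j$ with $\varrho_j$ Hermitian. Taking the trace of the square gives $\sum_{j=0}^3\tr\varrho_j^2=2$. The matrix $\varrho_0$ is the partial trace of $\Psi\Psi^\dagger$ over $\C^2$, so it has trace one and rank at most two. Therefore $\tr\varrho_0^2\ge\frac12$, and
\[
\Big|\Psi^\dagger\Big(\sum_{j=1}^3\sigma_j\otimes B_j\Big)\Psi\Big|^2=\Big|\sum_{j=1}^3\tr(B_j\varrho_j)\Big|^2\le\frac32\sum_{j=1}^3\tr B_j^2\,,
\]
which is \eqref{eq:pauli}. The second assertion is the case $B_3=-i[L_1,L_2]$, and cyclically.

For the first, let $\Lambda:=\sum_jc_j\otimes L_j$ and $S:=\sigma_0\otimes\sum_jL_j^\dagger L_j$, so that $\Lambda^2=S+W$. On the one hand $W\ge-S\ge-2\sum_j|L_j|^2$. On the other hand $\Lambda^2\le3S$ by the Cauchy--Schwarz inequality. Hence $W\le\frac23\Lambda^2\le2\sum_j|L_j|^2$, by \eqref{eq:pauli} with $B_j=iL_j$.
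\end{proof}

\begin{lemma}\label{lem:spinor}
Let $u\in C^\infty(\S^3;\SU(N))$ have non-zero degree. There are a continuous function $V\ge0$ and a non-zero function $0\le\phi\in W^{1,2}(\S^3)$ such that
\begin{gather}
V\le\tfrac13|du|^2\,,\qquad V^2\le\tfrac13|M(u)|^2\,,\label{eq:V}\\
\tfrac43\|d\phi\|^2+\|\phi\|^2\le\langle V,\phi^2\rangle\,.\label{eq:schrodinger}
\end{gather}
\end{lemma}

\begin{proof}
Let $L:=u^{-1}du$, form $W$ from the matrices $L_j:=L(X_j)$, and set $V:=\frac16\|W\|_{\rm op}$. Then \eqref{eq:V} follows from Lemma \ref{lem:algebra} and \eqref{eq:MC}.

For $t\in[0,1]$ let $D_t$ be the Dirac operator of $\S^3$ twisted by the connection $d+tL$ on the trivial $\C^N$-bundle. We have $D_1=u^{-1}D_0u$, and the spectral flow of this path equals $\pm\deg u$, see \cite{APS,Getzler}. Consequently there are $t\in[0,1]$ and a smooth twisted spinor $\Psi\not\equiv0$ with $D_t\Psi=0$.

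The curvature of $d+tL$ is $-t(1-t)L\wedge L$, and the scalar curvature of $\S^3$ is $6$. The Lichnerowicz formula thus reads $D_t^2=\nabla^*\nabla+\frac32-t(1-t)W$. As $t(1-t)\le\frac14$, we obtain, with $\Delta=\dv\nabla$,
\[
\Delta|\Psi|^2\ge2|\nabla\Psi|^2+3(1-V)|\Psi|^2\,.
\]
In any orthonormal frame the Dirac equation gives $|\nabla_1\Psi|^2\le2(|\nabla_2\Psi|^2+|\nabla_3\Psi|^2)$, that is, $|\nabla_1\Psi|^2\le\frac23|\nabla\Psi|^2$. For $\eps>0$ the function $y:=|\Psi|^2+\eps$ therefore satisfies $|dy|^2\le\frac83\,y\,|\nabla\Psi|^2$. Setting $\phi_\eps:=y^{1/4}$, we find
\[
\Delta\phi_\eps=\frac14y^{-3/4}\Big(\Delta y-\frac34\frac{|dy|^2}y\Big)\ge\frac34(1-V)\,y^{-3/4}|\Psi|^2\,.
\]
Multiplying by $\phi_\eps$ and integrating gives $\frac43\|d\phi_\eps\|^2\le\langle V-1,y^{-1/2}|\Psi|^2\rangle$. Letting $\eps\to0$, we obtain \eqref{eq:schrodinger} for $\phi:=|\Psi|^{1/2}$.
\end{proof}

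\begin{proof}[Proof of Proposition \ref{prop:critical}]
Take $V$ and $\phi$ from Lemma \ref{lem:spinor}, normalized by $\|\phi\|_4=1$. We apply, in this order, \eqref{eq:sobolev}, \eqref{eq:schrodinger}, the Cauchy--Schwarz inequality and \eqref{eq:V}:
\begin{equation}\label{eq:chain}
2\le\tfrac43\|d\phi\|^2+2\|\phi\|^2\le\langle1+V,\phi^2\rangle\le\|1+V\|\le\sqrt{1+2\,\E_{1/2}(u)}\,.
\end{equation}
This proves the first assertion.

Suppose now that $\E_{1/2}(u_n)\to\frac32$, and let $V_n,\phi_n$ be associated with $u_n$. It suffices to prove the conclusion along a subsequence. All terms in \eqref{eq:chain} tend to $2$. Since $W^{1,2}$ embeds compactly into $L^4$, the $\phi_n$ converge in $L^4$ to an extremal of \eqref{eq:sobolev}, hence to $1$. Moreover,
\[
\|1+V_n-2\phi_n^2\|^2\to4-8+4=0\,,
\]
so $V_n\to1$ in $L^2$. By \eqref{eq:V}, both $\|du_n\|^2$ and $\|M(u_n)\|^2$ have lower limit at least $3$. As $\E_{1/2}(u_n)\to\frac32$, both converge to $3$. For $L^{(n)}:=u_n^{-1}du_n$ it follows from \eqref{eq:MC} that
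\[
\|(\curl-2)L^{(n)}\|^2\to12-24+12=0\,.
\]

By \textsection\,\ref{subsec:curl}, a subsequence of $L^{(n)}$ converges in $L^2$ to a left-invariant form $L$ with $|L|^2=3$. The equation $dL+L\wedge L=0$ passes to the limit. For a left-invariant form it says that $L$ is a Lie algebra homomorphism, so $L=\pi^{-1}d\pi$ for a representation $\pi\colon\SU(2)\to\SU(N)$. If the irreducible summands of $\pi$ have dimensions $\ell_i+1$, then
\[
3=|L|^2=\tfrac12\sum\nolimits_i\ell_i(\ell_i+1)(\ell_i+2)\,.
\]
Thus one $\ell_i$ equals $1$ and the others vanish, which means that $\pi$ is conjugate to $\iota$. Along a further subsequence $u_n\to u$ in $L^2$, with $du=uL$. Hence $u\pi^{-1}$ is constant and $u\in G\cdot\iota$.
\end{proof}

\section{The second variation at the critical radius}\label{sec:hessian}

We now treat both models. A \emph{tangent field} along a map $w\colon\S^3\to\cN$ is a map $v\colon\S^3\to\R^d$ with $v(x)\in T_{w(x)}\cN$. Let $\K$ be the image of the differential of
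\begin{equation}\label{eq:orbitmap}
G\times\R^4\ni(g,a)\longmapsto(g\cdot u_*)\circ\gamma_a
\end{equation}
at $(1,0)$. It is a finite-dimensional space of smooth tangent fields along $u_*$. We also set
\[
Y:=(e\cdot x)^2-\tfrac14\in\cH_2\,,\qquad\text{so that}\qquad\|Y\|^2=\tfrac1{16}\,.
\]
For the targets $\SU(2)$ and $\S^2$, the non-negativity in the next lemma is known \cite{Isobe,Loss,SS}. We include the computation because we need the exact kernel and the constant in (iii).

\begin{lemma}\label{lem:hessian}
Let $(u_t)$ be a smooth variation of $u_*$ with velocity $v$ at $t=0$.
\begin{itemize}
\item[\rm(i)] There is a linear first-order differential operator $p$ with $\fint p(v)=0$ such that
\[
\frac{|du_t|^2}{e_*}=1+t\,p(v)+O(t^2)\,,\qquad\frac{|M(u_t)|^2}{m_*}=1+2t\,p(v)+O(t^2)\,.
\]
In particular, $\E_{1/2}(u_t)=\frac32+t^2q(v)+O(t^3)$ for a quadratic form $q$.
\item[\rm(ii)] We have $q(v)\ge0$, with equality if and only if $v\in\K$.
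\item[\rm(iii)] The minimum of $q(v)+\langle Y,p(v)\rangle$ over all $v$ equals $b-\frac1{16}$, where
\[
b:=\frac{11}{240}\quad\text{in case {\rm(S)}}\,,\qquad b:=\frac{13}{288}\quad\text{in case {\rm(F)}}\,.
\]
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Case {\rm(S)} with $N=2$.} Here $v$ is a vector field on $\S^3$. Let $s_1,s_2,s_3$ be the logarithms of the singular values of $du_t$, and let $s:=\sum_js_j$. Up to $O(t^2)$, the $s_j$ are the eigenvalues of $t\,\mathrm{sym}\nabla v$. Since
\[
|du_t|^2=\sum\nolimits_j\exp(2s_j)\,,\qquad|M(u_t)|^2=\sum\nolimits_j\exp(2s-2s_j)\,,
\]
assertion (i) holds with $p(v)=\frac23\dv v$. Expanding to second order,
\[
\tfrac13|du_t|^2+\tfrac16|M(u_t)|^2-\tfrac43\det du_t=\tfrac16+\sum\nolimits_js_j^2-\tfrac13s^2+O(t^3)\,.
\]
As $\fint\det du_t=1$, Bochner's formula gives
\[
q(v)=\|\mathrm{sym}\nabla v\|^2-\tfrac13\|\dv v\|^2=\tfrac12\|\curl v\|^2+\tfrac23\|\dv v\|^2-2\|v\|^2\,.
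\]
By the first expression $q\ge0$, and its kernel consists of the conformal Killing fields, which is (ii). The second expression is diagonal in the decomposition of \textsection\,\ref{subsec:curl}. In (iii) we may therefore take $v\in\nabla\cH_2$, where $\|\dv v\|^2=8\|v\|^2$ and
\[
q(v)=\tfrac5{12}\|\dv v\|^2=\tfrac{15}{16}\|p(v)\|^2\,.
\]
The minimum is $-\frac4{15}\|Y\|^2=-\frac1{60}=\frac{11}{240}-\frac1{16}$.

\smallskip
\emph{Case {\rm(S)} with $N\ge3$.} Decompose orthogonally $\su(N)=\su(2)\oplus\mathfrak m\oplus\mathfrak z$, where $\mathfrak m$ consists of the off-diagonal blocks and $\mathfrak z$ is the centralizer of $\su(2)$. Write $v=\iota\,\xi$ and $L_*:=\iota^{-1}d\iota$. Then
\[
u_t^{-1}du_t=L_*+t\beta+O(t^2)\,,\qquad\beta:=d\xi+[L_*,\xi]\,.
\]
By \eqref{eq:MC}, maps of degree one satisfy $\E_{1/2}-\frac32=\frac1{24}\langle(\curl-2)L,(\curl-4)L\rangle$. Since $\curl L_*=2L_*$ and $\curl$ is symmetric, this yields
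\begin{equation}\label{eq:qbeta}
24\,q(v)=\langle(\curl-2)\beta,(\curl-4)\beta\rangle\,.
\end{equation}
The map $\xi\mapsto\beta$ respects the three summands of $\su(N)$, and also the degree of the spherical harmonics. So $q$ splits accordingly. The $\su(2)$-part was treated above. The other two parts do not contribute to the first variations in (i), because there $\beta$ and $d\beta$ are pointwise orthogonal to $L_*$ and $dL_*$. It remains to prove (ii) on these parts.

If $\xi$ is $\mathfrak z$-valued, then $\beta=d\xi$ and $q=\frac13\|d\xi\|^2$. This vanishes only for constant $\xi$, which are infinitesimal right multiplications.

Let $\xi\in\cH_k\otimes\mathfrak m$, and let $\beta_0$ be the exact part of $\beta$. Note that $|[L_*,\xi]|^2=3|\xi|^2$. If $k=0$, then $\xi$ is again an infinitesimal right multiplication. If $k\ge2$, then $(\lambda-2)(\lambda-4)\geq0$ for $\lambda\in\{k+2,-k\}$, so \eqref{eq:qbeta} gives $q\ge\frac13\|\beta_0\|^2$. Moreover $\beta_0\neq0$ for $\xi\ne0$, since
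\[
\langle\beta,d\xi\rangle\ge\|d\xi\|\big(\|d\xi\|-\sqrt3\,\|\xi\|\big)>0\,.
\]
Finally, let $k=1$. The components of $\beta$ are the infinitesimal generators of the representation $(g\xi)(x):=\iota(g)\xi(xg)\iota(g)^{-1}$ of $\SU(2)$, applied to $\xi$. The complexifications of $\cH_1$ and $\mathfrak m$ are sums of two-dimensional representations, so only trivial and three-dimensional ones occur in $\cH_1\otimes\mathfrak m$. On the trivial part $\beta=0$ and $\xi=\iota^{-1}\xi(e)\,\iota$ is an infinitesimal left multiplication. On its complement the Casimir operator gives $\|\beta\|^2=8\|\xi\|^2$. Together with $\|d\xi\|^2=\|\beta-d\xi\|^2=3\|\xi\|^2$, this implies $\langle\beta,d\xi\rangle=4\|\xi\|^2$, and hence $\|\beta_0\|^2\ge\frac{16}3\|\xi\|^2$. As $\beta-\beta_0$ has $\curl$-eigenvalue $3$,
\[
24\,q=8\|\beta_0\|^2-\|\beta-\beta_0\|^2=9\|\beta_0\|^2-\|\beta\|^2\ge40\|\xi\|^2\,.
\]
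This proves (ii).

\smallskip
\emph{Case {\rm(F)}.} Let $z^\perp:=(-\bar z_2,\bar z_1)$ and
\[
i\theta:=\bar z_1dz_1+\bar z_2dz_2\,,\qquad\eta:=z_1dz_2-z_2dz_1\,.
\]
The metric of $\S^3$ is $\theta^2+|\eta|^2$, the pull-back of the metric of $\S^2$ by $h$ is $4|\eta|^2$, and
\[
dz=i\theta z+\eta z^\perp\,,\qquad dz^\perp=-i\theta z^\perp-\bar\eta z\,.
\]
Define vector fields $T,Z$ by $d\zeta=(T\zeta)\theta+(Z\zeta)\eta+(\bar Z\zeta)\bar\eta$; thus $Z=\bar z_1\partial_{z_2}-\bar z_2\partial_{z_1}$. We parametrize the maps near $h$, and the tangent fields along $h$, by functions $\zeta\colon\S^3\to\C$, via
\[
u=h\circ\hat u\,,\qquad\hat u:=\frac{z+\zeta z^\perp}{\sqrt{1+|\zeta|^2}}\,.
\]
Then $\hat u^*\eta=\det(\hat u,d\hat u)=A\eta+B\bar\eta+C\theta$, where
\begin{equation}\label{eq:ABC}
A=\frac{1+Z\zeta}{1+|\zeta|^2}\,,\qquad B=\frac{\bar Z\zeta+\zeta^2}{1+|\zeta|^2}\,,\qquad C=\frac{T\zeta-2i\zeta}{1+|\zeta|^2}\,.
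\end{equation}
With $J:=|A|^2-|B|^2$ we get
\[
\tfrac18|du|^2=J+2|B|^2+\tfrac12|C|^2\,,\qquad\tfrac1{16}|M(u)|^2=J^2+|A\bar C-\bar BC|^2\,.
\]
Hence (i) holds with $p=2\re Z\zeta$. Using $J+\frac12J^2=\frac32+2(J-1)+\frac12(J-1)^2$, we also find
\[
q=2\|Z\zeta\|^2-4\|\zeta\|^2+\|T\zeta-2i\zeta\|^2+\tfrac12\|p\|^2\,.
\]

Let $\cH_{k,m}\subset\cH_k\otimes\C$ be the subspace on which $T=im$, for $m=-k,-k+2,\dots,k$. The field $Z$ maps $\cH_{k,m}$ to $\cH_{k,m-2}$. Since $|d\zeta|^2=|T\zeta|^2+2|Z\zeta|^2+2|\bar Z\zeta|^2$ and $[Z,\bar Z]=-iT$, we have on $\cH_{k,m}$
\[
4\|Z\zeta\|^2=\big(k(k+2)-m^2+2m\big)\|\zeta\|^2\,.
\]
Decomposing $\zeta=\sum\zeta_{k,m}$, we arrive at
\begin{equation}\label{eq:qhopf}
q=\sum_{k,m}c_{k,m}\|\zeta_{k,m}\|^2+\frac12\|p\|^2\,,\qquad c_{k,m}:=\frac{k(k+2)+m^2-6m}2\,.
\end{equation}
Different degrees $k$ do not interact. We have $c_{k,m}\ge3$ for $k\ge3$, and
\[
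c_{0,0}=0\,,\quad c_{1,1}=-1\,,\quad c_{1,-1}=5\,,\quad c_{2,2}=0\,,\quad c_{2,0}=4\,,\quad c_{2,-2}=12\,.
\]
In degree one, $\frac12\|p\|^2=\|\zeta_{1,1}\|^2$, so that $q=5\|\zeta_{1,-1}\|^2$. In degree two, $p$ is the orthogonal sum of $p_0:=2\re Z\zeta_{2,2}$ and $p_2:=2\re Z\zeta_{2,0}$, with $\|p_2\|^2=4\|\zeta_{2,0}\|^2$. There,
\begin{equation}\label{eq:degree2}
q=\tfrac12\|p_0\|^2+\tfrac32\|p_2\|^2+12\|\zeta_{2,-2}\|^2\,.
\end{equation}
Thus $q\ge0$. Its kernel is the sum of $\cH_{0,0}$, of $\cH_{1,1}$, and of the subspace $\{p_0=0\}\subset\cH_{2,2}$, which has real dimension three.

Varying $h$ along a vector field $(\xi_1,\xi_2)$ of the domain corresponds to $\zeta=z_1\xi_2-z_2\xi_1$. The Killing fields $cz^\perp$, $c\in\C$, produce $\cH_{0,0}$, and the conformal fields $a-(a\cdot z)z$ produce $\cH_{1,1}$. The linear fields given by matrices in $\su(2)$ produce a three-dimensional subspace of $\cH_{2,2}$. Since $q$ vanishes on the tangent space to $G\cdot h$, we obtain (ii).

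For (iii) only degree two matters. Write $Y=Y_0+Y_2$, where
\[
Y_0:=\tfrac14(|z_1|^2-|z_2|^2)\,,\qquad Y_2:=\tfrac12\re z_1^2\,,\qquad\|Y_0\|^2=\tfrac1{48}\,,\qquad\|Y_2\|^2=\tfrac1{24}\,.
\]
By \eqref{eq:degree2} the minimum is attained for $p_0=-Y_0$, $p_2=-\frac13Y_2$ and $\zeta_{2,-2}=0$. It equals $-\frac1{96}-\frac1{144}=\frac{13}{288}-\frac1{16}$.
\end{proof}

\section{The reduced energy}\label{sec:reduced}

The main result of this section holds in both models and involves no topological constraint.

\begin{proposition}\label{prop:local}
There are $\eps_1,\delta_1,c>0$ and, for $|\delta|<\delta_1$, real-analytic maps $U_\kappa\colon\S^3\to\cN$ with the following property. If $u\in\U$ and $\dist_{L^2}(u,G\cdot u_*)<\eps_1$, then
\begin{equation}\label{eq:stability}
\E_\kappa(u)-\E_\kappa(U_\kappa)\ge c\,\big(|\delta|D^2+D^4\big)\,,\qquad D:=\min\big\{1,\dist_{W^{1,2}}(u,G\cdot U_\kappa)\big\}\,.
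\end{equation}
For $\delta\le0$ we have $U_\kappa=u_*$. For $\delta>0$,
\begin{equation}\label{eq:asymptotics}
\E_\kappa(U_\kappa)=1+\kappa-\frac{\delta^2}{64b}+O(\delta^3)\,,\qquad\big\|U_\kappa-u_*\circ\gamma_{\sqrt{\delta/(8b)}\,e}\big\|_{C^1}=O(\delta)\,.
\end{equation}
The map $U_\kappa$ is fixed by every element of the stabilizer of $u_*$ whose rotation $R$ fixes $e$. In case {\rm(S)} it takes values in $\iota(\SU(2))$.
\end{proposition}

The proof occupies the rest of the section. We work on the slice
\[
\Sigma:=\{w\in\U\colon\langle w-u_*,k\rangle=0\ \text{ for all }k\in\K\}\,.
\]
Let $\Pi$ be the nearest point projection onto $\cN$, let $P_y$ be the orthogonal projection onto $T_y\cN$, and let $P_\K$ be the $L^2$-projection onto $\K$.

\begin{lemma}\label{lem:slice}
For every $\eps>0$ there is $\eps'>0$ with the following property. If $u\in\U$ and $\dist_{L^2}(u,G\cdot u_*)<\eps'$, then there are $g\in G$ and $a\in\R^4$ with $|a|<\eps$ such that $w:=(g\cdot u)\circ\gamma_a$ lies in $\Sigma$ and $\|w-u_*\|<\eps$.
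\end{lemma}

\begin{proof}
We may assume that $\|u-u_*\|<\eps'$. The map $(g,a,u)\mapsto P_\K\big((g\cdot u)\circ\gamma_a-u_*\big)$ is smooth on $G\times\R^4\times L^2(\S^3;\R^d)$, because a change of variables moves $g$ and $a$ onto the smooth elements of $\K$. It vanishes at $(1,0,u_*)$, and there its differential in $(g,a)$ is onto, by the definition of $\K$ through \eqref{eq:orbitmap}. The implicit function theorem gives the claim.
\end{proof}

\begin{lemma}\label{lem:LS}
For $(\kappa,a)$ near $(\frac12,0)$ there is a unique pair $(w_{\kappa,a},k_{\kappa,a})$ near $(u_*,0)$ in $C^{2,1/2}(\S^3;\cN)\times\K$ such that $w_{\kappa,a}\in\Sigma$ and
\begin{equation}\label{eq:constrained}
\E_{\kappa,a}'(w_{\kappa,a})[v]=\langle k_{\kappa,a},v\rangle\qquad\text{for all tangent fields $v$ along }w_{\kappa,a}\,.
\end{equation}
It depends analytically on $(\kappa,a)$, and
\begin{equation}\label{eq:size}
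\|w_{\kappa,a}-u_*\|_{C^{2,1/2}}\le C\big(|\delta||a|+|a|^2\big)\,.
\end{equation}
If $g$ stabilizes $u_*$ and has rotation $R$, then $w_{\kappa,Ra}=g\cdot w_{\kappa,a}$. In case {\rm(S)}, $w_{\kappa,a}$ takes values in $\iota(\SU(2))$. Finally, $\E_{\kappa,a}(w_{\kappa,a})=F(\delta,|a|^2)$ for an analytic function $F$ of the form
\begin{equation}\label{eq:F}
F(\delta,s)=1+\kappa-\Big(\frac\delta4+O(\delta^2)\Big)s+\big(b+O(|\delta|+|s|)\big)s^2\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal G_{\kappa,a}(w)$ be the $L^2$-gradient of \eqref{eq:weighted}, regarded as a functional on $\R^d$-valued maps. Write $w=\Pi(u_*+v)$, with $v$ a small $C^{2,1/2}$ tangent field along $u_*$. Our conditions say that
\[
(v,k)\longmapsto\Big(P_{u_*}P_w\big(\mathcal G_{\kappa,a}(w)-k\big),\ P_\K(w-u_*)\Big)
\]
vanishes. This map takes values in the product of the $C^{0,1/2}$ tangent fields with $\K$, and it is analytic in $(v,k,\kappa,a)$. At $(0,0,\frac12,0)$ it vanishes, and its differential in $(v,k)$ is
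\[
(v,k)\mapsto(2\mathcal Jv-k,P_\K v)\,,
\]
where $\mathcal J$ is the symmetric operator with $q(v)=\langle\mathcal Jv,v\rangle$. Since $M$ is affine along rank-one directions, the integrand satisfies the strict Legendre--Hadamard condition, and $\mathcal J$ is elliptic. Its kernel is $\K$ by Lemma \ref{lem:hessian}(ii). By Schauder theory the differential is an isomorphism, and the analytic implicit function theorem applies.

By Lemma \ref{lem:hessian}(i),
\begin{equation}\label{eq:forcing}
\E_{\kappa,a}'(u_*)[v]=\big\langle\mu_a^{-1}+2\kappa\mu_a,\,p(v)\big\rangle=\Big\langle\delta\,a\cdot x+\frac{(\mu_a-1)^2}{\mu_a},\,p(v)\Big\rangle\,,
\end{equation}
where we dropped constants, using $\fint p(v)=0$. So at $(v,k)=(0,0)$ the equations are satisfied up to $O(|\delta||a|+|a|^2)$, which gives \eqref{eq:size}.

The stabilizer of $u_*$ preserves $\K$ and $\Sigma$, and $\E_{\kappa,Ra}(g\cdot w)=\E_{\kappa,a}(w)$. The equivariance thus follows from uniqueness.

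In case (S), let $(w,k)$ be the solution for $N=2$, placed in the upper left block. Let $\xi$ take values in $\mathfrak m\oplus\mathfrak z$. Then $\E'_{\kappa,a}(w)[w\xi]=0$, since $w^{-1}dw$ is $\su(2)$-valued while its variation is $(\mathfrak m\oplus\mathfrak z)$-valued. Moreover, $w^\dagger k$ and $\iota^\dagger(w-\iota)$ vanish outside the upper left block, where they lie in $\R\sigma_0\oplus\su(2)$. They are therefore orthogonal to $\xi$, that is, $k\cdot(w\xi)=0$ and $(w-\iota)\cdot(\iota\xi)=0$. Hence $(w,k)$ solves the problem for $\SU(N)$, and by uniqueness it equals $(w_{\kappa,a},k_{\kappa,a})$.

By equivariance, $\E_{\kappa,a}(w_{\kappa,a})$ is a radial analytic function of $a$, so it has the form $F(\delta,|a|^2)$ with $F$ analytic. Write $w_{\kappa,a}=\Pi(u_*+v)$. Taylor's formula gives
\begin{equation}\label{eq:taylor}
F(\delta,|a|^2)=\E_{\kappa,a}(u_*)+\E_{\kappa,a}'(u_*)[v]+q(v)+O\big((|\delta|+|a|)\|v\|_{C^1}^2\big)\,.
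\end{equation}
By \eqref{eq:size} and \eqref{eq:forcing}, the last three terms are $O(\delta^2|a|^2+|a|^4)$. With \eqref{eq:conformal_energy}, this gives the constant and linear terms in \eqref{eq:F}.

Now let $\delta=0$ and $a=te$. Then $v=t^2v_2+O(t^3)$, and \eqref{eq:forcing} equals $t^2\langle Y,p(\cdot)\rangle+O(t^3)$. At order $t^2$ our equations say that $v_2\perp\K$ is a critical point of $q+\langle Y,p\rangle$ restricted to $\K^\perp$. This functional is convex. Being bounded below, it is unchanged when elements of $\K$ are added. So $v_2$ is a minimizer, and \eqref{eq:conformal_energy}, \eqref{eq:taylor} and Lemma \ref{lem:hessian}(iii) yield
\[
F(0,t^2)=\tfrac32+\tfrac1{16}t^4+\big(b-\tfrac1{16}\big)t^4+O(t^5)\,.\qedhere
\]
\end{proof}

The next lemma shows that $w_{\kappa,a}$ minimizes on a whole $L^2$-ball in $\Sigma$.

\begin{lemma}\label{lem:coercive}
There are $\eps_0,c_0>0$ such that, whenever $|\delta|,|a|<\eps_0$ and $w\in\Sigma$ satisfies $\|w-u_*\|<\eps_0$,
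\[
\E_{\kappa,a}(w)-\E_{\kappa,a}(w_{\kappa,a})\ge c_0\Big(\|w-w_{\kappa,a}\|_{W^{1,2}}^2+\|M(w)-M(w_{\kappa,a})\|^2\Big)\,.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: an expansion.} Abbreviate $\tilde w:=w_{\kappa,a}$ and $v:=w-\tilde w$. As $M$ is quadratic,
\[
\Gamma:=M(w)-M(\tilde w)=M'(\tilde w)[v]+M(v)\,,
\]
where $M'(\tilde w)[v]$ is bilinear in $(d\tilde w,dv)$. Expanding the squares in \eqref{eq:weighted}, we obtain the exact identity
\[
\E_{\kappa,a}(w)-\E_{\kappa,a}(\tilde w)=\fint_{\S^3}\Big(\frac{|dv|^2}{e_*\mu_a}+\frac{\kappa\mu_a}{m_*}\big(|\Gamma|^2+2M(\tilde w)\cdot M(v)\big)\Big)+\langle\mathcal G_{\kappa,a}(\tilde w),v\rangle\,.
\]
By \eqref{eq:constrained}, $\mathcal G_{\kappa,a}(\tilde w)=k_{\kappa,a}+\nu$, where $\nu$ is continuous and normal to $\cN$ along $\tilde w$. Since $w,\tilde w\in\Sigma$, we have $\langle k_{\kappa,a},v\rangle=0$. Since both maps take values in the compact manifold $\cN$,
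\[
v-P_{\tilde w}v=\tfrac12\,\mathrm{II}_{\tilde w}(P_{\tilde w}v,P_{\tilde w}v)+O(|v|^3)\,,
\]
with $\mathrm{II}$ the second fundamental form. The Sobolev embedding gives $\fint|v|^3\le C\|v\|\|v\|_{W^{1,2}}^2$. In the term containing $M(v)$ we write $dv^i\wedge dv^j=d(v^idv^j)$ and integrate by parts, which is allowed because $M(\tilde w)\in C^1$. Altogether,
\begin{equation}\label{eq:expansion}
\E_{\kappa,a}(w)-\E_{\kappa,a}(\tilde w)=\fint_{\S^3}\Big(\frac{|dv|^2}{e_*\mu_a}+\frac{\kappa\mu_a}{m_*}|\Gamma|^2\Big)+\mathcal R_{\kappa,a}(v)+O\big(\|v\|\|v\|_{W^{1,2}}^2\big)\,.
\end{equation}
Here $\mathcal R_{\kappa,a}(v)$ is the integral of a bilinear form in $(v,dv)$ plus a quadratic form in $v$, with coefficients that are continuous in $(\kappa,a,x)$. In particular, $|\mathcal R_{\kappa,a}(v)|\le C\|v\|\|v\|_{W^{1,2}}$.

For $(\kappa,a)=(\frac12,0)$ we have $\tilde w=u_*$ and $k_{\kappa,a}=0$, so \eqref{eq:expansion} holds without the constraint $w\in\Sigma$. Applying it to $w=\Pi(u_*+tv)$ and letting $t\to0$, we get
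\begin{equation}\label{eq:qformula}
q(v)=\frac{\|dv\|^2}{e_*}+\frac{\|M'(u_*)[v]\|^2}{2m_*}+\mathcal R_{1/2,0}(v)
\end{equation}
for smooth tangent fields along $u_*$. This formula extends $q$ continuously to $W^{1,2}$ tangent fields. The extension is non-negative, and by elliptic regularity its kernel is still $\K$.

\smallskip
\emph{Step 2: compactness.} If the lemma fails, there are $(\kappa_n,a_n)\to(\frac12,0)$ and $w_n\in\Sigma$ with $w_n\to u_*$ in $L^2$ such that, in the notation of Step 1,
\[
t_n^2:=\|v_n\|_{W^{1,2}}^2+\|\Gamma_n\|^2>0\,,\qquad\E_{\kappa_n,a_n}(w_n)-\E_{\kappa_n,a_n}(\tilde w_n)\le t_n^2/n\,.
\]
As $\|v_n\|\to0$, \eqref{eq:expansion} gives $t_n^2\le C\|v_n\|t_n$ for large $n$. Thus $t_n\le C\|v_n\|\to0$. Along a subsequence, $\hat v_n:=v_n/t_n$ converges to some $\hat v$, weakly in $W^{1,2}$ and strongly in $L^2$, and $\|\hat v\|\ge1/C$. Clearly $\hat v\perp\K$. The normal part of $\hat v_n$ is $O(t_n|\hat v_n|^2)$, so $\hat v$ is tangent along $u_*$.

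The forms
\[
\Gamma_n/t_n=M'(\tilde w_n)[\hat v_n]+t_nM(\hat v_n)
\]
are bounded in $L^2$, and the last term tends to zero in $L^1$. Hence they converge weakly in $L^2$ to $M'(u_*)[\hat v]$. Also $\mathcal R_{\kappa_n,a_n}(\hat v_n)\to\mathcal R_{1/2,0}(\hat v)$. We divide \eqref{eq:expansion} by $t_n^2$ and use weak lower semicontinuity and \eqref{eq:qformula}, to find $q(\hat v)\le0$. So $\hat v\in\K\cap\K^\perp=\{0\}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local}]
Since $b>0$, by \eqref{eq:F} we may decrease $\eps_0$ so that $\partial_s^2F\ge b$ for $|\delta|<\eps_0$ and $0\le s\le\eps_0^2$. For small $|\delta|$ the unique minimum point of $F(\delta,\cdot)$ in $[0,\eps_0^2]$ is
\[
s_\kappa=0\quad\text{if }\delta\le0\,,\qquad s_\kappa=\frac\delta{8b}+O(\delta^2)\quad\text{if }\delta>0\,.
\]
Write $\ell:=|\sqrt s-\sqrt{s_\kappa}|$. If $\delta\le0$, then $\partial_sF(\delta,0)\ge|\delta|/8$. If $\delta>0$, then $\partial_sF(\delta,s_\kappa)=0$ and $(s-s_\kappa)^2\ge\ell^2\max\{\ell^2,s_\kappa\}$. In both cases
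\begin{equation}\label{eq:Fgrowth}
F(\delta,s)-F(\delta,s_\kappa)\ge c\,(|\delta|\ell^2+\ell^4)\,.
\end{equation}
We define
\[
u_{\kappa,a}:=w_{\kappa,a}\circ\gamma_{-a}\,,\qquad U_\kappa:=u_{\kappa,-\sqrt{s_\kappa}\,e}\,.
\]
Then \eqref{eq:asymptotics} and the symmetry statements follow from \eqref{eq:weighted} and Lemma \ref{lem:LS}.

Let $\eps_1$ be the number $\eps'$ given by Lemma \ref{lem:slice} for $\eps=\eps_0$. Given $u$ as in the statement, take $g,a,w$ from that lemma and put $s:=|a|^2$. By \eqref{eq:weighted}, Lemma \ref{lem:coercive} and \eqref{eq:Fgrowth},
\[
\E_\kappa(u)-\E_\kappa(U_\kappa)=\E_{\kappa,a}(w)-F(\delta,s_\kappa)\ge c_0\|w-w_{\kappa,a}\|_{W^{1,2}}^2+c\,(|\delta|\ell^2+\ell^4)\,.
\]
The map $a'\mapsto u_{\kappa,a'}$ is Lipschitz into $C^1$, and $u_{\kappa,a'}\in G\cdot U_\kappa$ whenever $|a'|^2=s_\kappa$. Therefore $D\le C(\|w-w_{\kappa,a}\|_{W^{1,2}}+\ell)$. Since $D\le1$, the estimate \eqref{eq:stability} follows.

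For $\delta_1$ small we have $\|U_\kappa-u_*\|<\eps_1$, so $U_\kappa$ is an unconstrained local minimizer. It is then a $C^{2,1/2}$ solution of an analytic elliptic system, and hence real-analytic \cite{Morrey}.
\end{proof}

\begin{remark}[\emph{Failure of conformality}]\label{rem:relax}
For small $\delta>0$ the map $U_\kappa$ differs by a M\"obius transformation of the domain from $\Pi(u_*+s_\kappa v_2+O(\delta^{3/2}))$, with $v_2$ as in the proof of Lemma \ref{lem:LS}. In case (S), $v_2$ is not a conformal Killing field, so $U_\kappa$ is not conformal. In case (F), horizontal conformality means $4AB+C^2=0$ in \eqref{eq:ABC}, which linearizes to $\bar Z\zeta=0$. The function representing $v_2$ has a non-zero component in $\cH_{2,0}$, so $U_\kappa$ is not horizontally conformal. The energy of these solitons is thus strictly larger than the relaxed energy of \cite{GLZ} evaluated at $U_\kappa^*\omega_{\S^2}$.
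\end{remark}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:faddeev}}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $u$ be smooth and of degree one, and let $L:=u^{-1}du$.

Suppose first that $\rho\le\sqrt2$, that is, $\kappa\ge\frac12$. As $\curl$ has no eigenvalue in $(0,2)$, \eqref{eq:MC} gives $4\|M(u)\|^2=\|\curl L\|^2\ge2\langle L,\curl L\rangle=12$. By Proposition \ref{prop:critical},
\[
\E_\kappa(u)-(1+\kappa)\ge\E_{1/2}(u)-\tfrac32\ge0\,.
\]
If equality holds, the same proposition applied to a constant sequence shows that $u\in G\cdot\iota$.

Now let $\delta>0$ be small, and let $\eps_1$ be as in Proposition \ref{prop:local}. By Proposition \ref{prop:critical} there is $\tau>0$, independent of $u$, such that
\begin{equation}\label{eq:gap}
\dist_{L^2}(u,G\cdot u_*)\ge\eps_1\quad\Longrightarrow\quad\E_{1/2}(u)\ge\tfrac32+\tau\,.
\end{equation}
For such $u$, and for $\delta<\tau/(\frac32+\tau)$,
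\[
\E_\kappa(u)\ge(1-\delta)\,\E_{1/2}(u)>\tfrac32>\E_\kappa(U_\kappa)\,.
\]
For all other $u$ we have \eqref{eq:stability}. The map $u_\rho:=U_\kappa$ is uniformly close to $\iota$, so it has degree one. We conclude that the minimizers are exactly the elements of $G\cdot u_\rho$.

By Proposition \ref{prop:local}, $u_\rho$ may be viewed as a map $\S^3\to\S^3$ commuting with the rotations that fix $e$. The image of $\cos r+\omega\sin r$ is then fixed by all rotations fixing $e$ and $\omega$, so it lies on the great circle through these two points. This gives \eqref{eq:hedgehog}, with $f$ independent of $\omega$ by equivariance. By \eqref{eq:gamma}, the profile of $\gamma_{te}$ is $r+t\sin r+O(t^2)$. The two expansions now follow from \eqref{eq:asymptotics}, since for $b=\frac{11}{240}$ and $e_*=3$
\[
\frac1{8b}=\frac{30}{11}\,,\qquad\frac{2\pi^2e_*}{64b}=\frac{45\pi^2}{22}\,.\qedhere
\]
\end{proof}

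\begin{proof}[Proof of Theorem \ref{thm:faddeev}]
Set $h_\rho:=U_\kappa$. This map is $C^1$-close to $h$, so it is a submersion homotopic to $h$. Assertion (i) is trivial if $u\notin\U$, and otherwise it follows from \eqref{eq:stability}.

The rotations $(z_1,z_2)\mapsto(z_1,e^{it}z_2)$ fix $e$, and they turn $h$ through the angle $-t$ about the third axis. Hence (ii) follows from Proposition \ref{prop:local}, where now $2\pi^2e_*/(64b)=72\pi^2/13$.

For (iii), it is enough to prove \eqref{eq:gap} for maps in $\U$ of Hopf invariant one, since we can then argue as in the previous proof. Recall that the Hopf invariant of $u\in\U$ is $\frac1{16\pi^2}\int\alpha\wedge d\alpha$, where $\alpha$ is the co-closed primitive of $u^*\omega_{\S^2}$; see \cite[Section 3]{GLZ}. If \eqref{eq:gap} failed for every $\tau$, there would be such maps $u_n$ with $\dist_{L^2}(u_n,G\cdot h)\ge\eps_1$ and $\limsup\E_{1/2}(u_n)\le\frac32$. A subsequence converges to some $u$, weakly in $W^{1,2}$ and almost everywhere. By the weak continuity of minors, $u_n^*\omega_{\S^2}\rightharpoonup u^*\omega_{\S^2}$ in $L^2$. The co-closed primitives then converge strongly in $L^2$, so $u$ has Hopf invariant one. Moreover $\E_{1/2}(u)\le\frac32$ and $u\notin G\cdot h$, contrary to the hypothesis.
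\end{proof}

\end{document}
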